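\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\frc{\mathfrak{c}}
\newcommand\frg{\mathfrak{g}}
\newcommand\frl{\mathfrak{l}}
\newcommand\frm{\mathfrak{m}}
\newcommand\frt{\mathfrak{t}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\val{\operatorname{val}}
\newcommand\pr{\operatorname{pr}}
\newcommand\re{\operatorname{Re}}
\newcommand\Fl{\mathrm{Fl}}
\newcommand\KL{\mathrm{KL}}
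\newcommand\RT{\mathrm{RT}}
\newcommand\un{\underline}
\newcommand\ov{\overline}
\newcommand{\tl}[1]{[\![#1]\!]}
\newcommand{\lr}[1]{(\!(#1)\!)}

\title{Minimal reduction type and monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yun proved that minimal reduction types of affine Springer fibers recover Lusztig's map from conjugacy classes in the Weyl group to nilpotent orbits, and that the Kazhdan--Lusztig map is Lusztig's section of it. His proof goes through the types one at a time. We give a short proof that is the same in all types. It compares reduction types with Bruhat cells directly, by means of the monodromy of a differential equation with a small parameter. It also shows that every shallow element has a single minimal reduction type, as Yun conjectured.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
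Let $G$ be a connected complex reductive group with maximal torus $T$, Lie algebras $\frt\subset\frg$, root system $R$, Weyl group $W$ and rank $r=\dim\frt$. We write $\un W$ for the conjugacy classes of $W$, and $\un\cN$ for the nilpotent orbits in $\frg$, ordered by inclusion of closures. For $e\in\cO\in\un\cN$ we put $d_{\cO}=(\dim\frg^{e}-r)/2$, which is the dimension of the Springer fiber of $e$. A class $[w]$ is \emph{elliptic} if $\frt^{w}$ is the center of $\frg$.

Two pairs of maps connect these sets:
\begin{equation*}
\xymatrix{ \un W \ar@<.6ex>[r]^{\RT_{\min}} & \un \cN \ar@<.6ex>[l]^{\KL} & \un W \ar@<.6ex>[r]^{\Phi} & \un \cN. \ar@<.6ex>[l]^{\Psi}}
\end{equation*}
The first pair comes from the loop algebra of $\frg$, and the second from the Bruhat decomposition of $G$. Yun \cite{Y} proved that the pairs coincide. We reprove this without computing any value of any of the four maps.

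\subsection{Types and shallow elements}\label{ss:types}
Put $L\frg=\frg\lr{t}$, $L^{+}\frg=\frg\tl{t}$, $LG=G(\CC\lr{t})$ and $L^{+}G=G(\CC\tl{t})$. Let $\chi:\frg\to\frc=\frt/W$ be the adjoint quotient, and $\Delta$ the invariant polynomial that restricts to $\prod_{\alpha\in R}\alpha$ on $\frt$.

Let $w\in W$ have order $m$, let $\zeta=\exp(2\pi i/m)$, and let $\frt_{j}$ be the $\zeta^{j}$-eigenspace of $w$. Let $L\frt_{w}$ be the space of Laurent series
\[
\Lambda=\sum_{j}\Lambda_{j}t^{j/m},\qquad \Lambda_{j}\in\frt_{j},
\]
and let $L^{+}\frt_{w}$ and $L^{++}\frt_{w}$ be the subspaces where only $j\ge0$, respectively $j\ge1$, occur.

A regular semisimple $\gamma\in L\frg$ is determined up to $LG$-conjugacy by $\chi(\gamma)$. There is a unique class $[w]$, the \emph{type} of $\gamma$, such that $\chi(\gamma)=\chi(\Lambda)$ for some $\Lambda\in L\frt_{w}$. Conjugating $\gamma$ to $\Lambda$ over an algebraic closure of $\CC\lr{t}$ identifies the centralizer of $\gamma$ in $L\frg$ with $L\frt_{w}$. These facts are standard; see \cite{KL,GKM}. We only consider \emph{topologically nilpotent} $\gamma$, meaning that $\Lambda\in L^{++}\frt_{w}$. For these we set
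\[
\delta_{\gamma}=\tfrac12\bigl(\val\Delta(\gamma)-r+\dim\frt^{w}\bigr).
\]

The least valuation of a root $\alpha$ on $L^{++}\frt_{w}$ is
\[
\nu_{\alpha}=\min\{j/m : j\ge1,\ \alpha|_{\frt_{j}}\ne0\},
\]
and a general element attains all these minima at once. We call $\gamma$ and $\Lambda$ \emph{shallow} if $\val\alpha(\Lambda)=\nu_{\alpha}$ for every $\alpha$. Equivalently, $\delta_{\gamma}$ takes the least value possible for its type, namely
\begin{equation}\label{eq:delta}
\delta_{[w]}=\frac12\Bigl(\sum_{\alpha\in R}\nu_{\alpha}-r+\dim\frt^{w}\Bigr).
\end{equation}

\subsection{Reduction types and the Kazhdan--Lusztig map}
Let $\RT(\gamma)\subset\un\cN$ be the set of orbits of the elements $\gamma'(0)$, where $\gamma'\in L^{+}\frg$ is $LG$-conjugate to $\gamma$. Its set of minimal elements is denoted $\RT_{\min}(\gamma)$.

For $e\in\cO$, the \emph{generic lifts} of $e$ are the elements of a sufficiently small dense open subset of $e+tL^{+}\frg$, defined by a condition on a finite jet. They are regular semisimple and all have the same type, which is by definition $\KL(\cO)$ \cite[\S6, \S9]{KL}.

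\subsection{Lusztig's maps}\label{ss:L}
We identify nilpotent orbits with unipotent classes by the exponential map. Write $\ell_{\min}([w])$ for the least length of an element of $[w]$. The following theorems of Lusztig define $\Phi$ and $\Psi$, and they are all that we use about these maps.
\begin{enumerate}
\item[(L1)] Let $B\supset T$ be a Borel subgroup, and let $w$ have minimal length in its class with respect to $B$. Among the unipotent classes that meet $BwB$ there is a least one, $\Phi([w])$. It depends only on $[w]$, and $\Phi$ is surjective \cite[Theorem 0.4]{L1}.
\item[(L2)] If $w$ is elliptic in the Weyl group of a Levi subgroup $M$, then $\Phi([w])$ is the $G$-orbit containing $\Phi_{M}([w]_{M})$ \cite[1.1]{L1}.
\item[(L3)] If $[w]$ is elliptic and $e\in\Phi([w])$, then $\dim\frg^{e}-\dim Z(G)=\ell_{\min}([w])$ \cite[Theorem 0.7]{L1}.
\item[(L4)] Exactly one class in $\Phi^{-1}(\cO)$ minimizes $\dim\frt^{w}$. This class is $\Psi(\cO)$ \cite[Theorem 0.2]{L2}.
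\end{enumerate}

\begin{theorem}\label{th:Phi}
If $\gamma$ is shallow of type $[w]$, then $\Phi([w])$ is the least element of $\RT(\gamma)$. Hence $\RT_{\min}(\gamma)$ consists of one orbit $\RT_{\min}([w])$ that depends only on $[w]$, and the resulting map $\RT_{\min}:\un W\to\un\cN$ equals $\Phi$.
\end{theorem}

\begin{theorem}\label{th:Psi}
The map $\KL$ is a section of $\RT_{\min}$, and $\KL=\Psi$. In particular, $\KL$ is injective and $\RT_{\min}$ is surjective.
\end{theorem}

\begin{remark}
These two statements contain Theorems 1.11 and 1.14 of \cite{Y}. The first is slightly stronger. For general $G$, Yun shows that $\RT_{\min}(\gamma)$ is a singleton for $\gamma$ in a dense open set of shallow elements. That this holds for all shallow elements is his Conjecture 1.16, which he proves for classical groups and $G_{2}$. For classical groups, Wang, Wen and Wen \cite{WWW} have since removed the shallowness hypothesis by explicit linear algebra. The map $\KL$ had earlier been computed in most cases by Spaltenstein \cite{S1,S2}.
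\end{remark}

\subsection{Remarks on the proofs}
The proof in \cite{Y} determines $\RT_{\min}$ and compares the answer with Lusztig's. For classical groups it analyzes lattices and pencils of quadrics. For exceptional groups it works through Lusztig's tables and the closure diagrams. It also relies on the flatness theorem of \cite{BKV} and on the main result of \cite{FKV}. We need none of this.

The proof of Theorem \ref{th:Phi} rests on the equation
\begin{equation}\label{eq:ode}
\frac{dY}{dz}=\hbar^{-1}\gamma(t)\,Y,\qquad t=\exp(iz).
\end{equation}
Its monodromy remembers the orbit of $\gamma(0)$, while for small $\hbar>0$ its behavior along a circle is governed by $\chi(\gamma)$. In \S\ref{s:forward} we use Brouwer's theorem to conjugate the monodromy into $BwB$. In \S\ref{s:converse} we start from a unipotent element of $BwB$, build equations with that monodromy, and obtain $\gamma$ as a limit by the maximum principle. Theorem \ref{th:Psi} then follows from a computation with dual lattices (\S\ref{s:KL}) and an induction over Levi subgroups (\S\ref{s:Psi}).

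That a wild non-abelian Hodge correspondence should lie behind the theorem was suggested in \cite[\S11.7]{Y}, in connection with conjectures of Trinh (see \cite{T}). The closest results known to us concern homogeneous elements, whose roots all have the same valuation. Irregular connections on $\PP^{1}$ are related to reduction types of such elements in \cite{JY}, and to products of Bruhat cells in \cite{BBMY,HJ,KW}. Shallow elements are usually not homogeneous, and we work on a disc instead. The analytic tools are classical: the estimate in \S\ref{s:forward} is of WKB type, and the use of loop group factorization to prescribe boundary values is familiar from \cite{Do}. Other debts are noted where they arise.

\subsection{Other results used}\label{ss:used}
Besides (L1)--(L4) and textbook material, we quote four results. The first three are also used in \cite{Y}.
\begin{enumerate}
\item[(A1)] The affine Springer fiber $\Fl_{\gamma}$ in the affine flag variety has dimension $\delta_{\gamma}$ \cite{B}. It contains the Springer fiber of each $\cO\in\RT(\gamma)$, so $\delta_{\gamma}\ge d_{\cO}$ for all such $\cO$.
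\item[(A2)] A generic lift $\gamma$ of $e\in\cO$ has $\dim\Fl_{\gamma}=d_{\cO}$ \cite[Proposition 8.2]{KL}.
\item[(A3)] For large $N$, the image under $\chi$ of the shallow elements of type $[w]$ is the full preimage in $\frc(\CC\tl{t})$ of an irreducible locally closed subset $X_{[w]}\subset\frc(\CC[t]/t^{N})$ of codimension $\delta_{[w]}+r$. This is \cite[Theorem 8.2.2]{GKM} for the shallow stratum.
\item[(A4)] Let $G$ be adjoint, with maximal compact subgroup $G_{c}$. Every smooth loop in $G$ is a product $H^{-1}k$, where $k$ is a loop in $G_{c}$ and $H$ is a continuous map from the closed unit disc to $G$, holomorphic in the interior \cite[Theorem 8.1.1 and \S8.6]{PS}.
\end{enumerate}
Our statements depend only on $[\frg,\frg]$, so we may replace $G$ by its adjoint group when convenient.

\section{Shallow elements and minimal length}\label{s:length}

\subsection{The path of a shallow element}
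Assume that $\frt^{w}=0$, and let $\Lambda\in L^{++}\frt_{w}$ be shallow and convergent. We substitute $t^{1/m}=\exp(iz/m)$ and write $z=\theta+iy$. For large $y$ we have $\Lambda(z+2\pi)=w\Lambda(z)$ and
\begin{equation}\label{eq:root}
\alpha(\Lambda(z))=\exp(i\nu_{\alpha}z)\,c_{\alpha}(t^{1/m}),
\end{equation}
where $c_{\alpha}$ is holomorphic and $c_{\alpha}(0)\ne0$.

Real parts in $\frt$ are taken with respect to the real span of the coroots. For Weyl chambers $\cC,\cC'$, let $\ell(\cC,\cC')$ be the number of walls between them. Then $\ell(\cC,w\cC)$ is the length of $w$ with respect to $\cC$, and its minimum over $\cC$ is $\ell_{\min}([w])$.

The last equality below is \cite[Theorem 2.3]{Y}, which extends \cite[Proposition 4.10]{Spr}. Related descriptions of minimal length elements by eigenvectors appear in \cite{HN,Du}.

\begin{prop}\label{p:length}
Fix a large $y$, and a $\theta_{0}$ such that $\re\Lambda(\theta_{0}+iy)$ lies on no wall. Let $\cC_{0},\dots,\cC_{n}=w\cC_{0}$ be the chambers visited by $\re\Lambda(\theta+iy)$ for $\theta_{0}\le\theta\le\theta_{0}+2\pi$. Then
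\[
\sum_{j=1}^{n}\ell(\cC_{j-1},\cC_{j})=\ell(\cC_{0},w\cC_{0})=\ell_{\min}([w])=\sum_{\alpha\in R}\nu_{\alpha}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:root}, the argument of $\alpha(\Lambda)$ is strictly increasing in $\theta$, and it gains $2\pi m\nu_{\alpha}$ on an interval of length $2\pi m$. On such an interval the path therefore crosses the wall $\alpha=0$ exactly $2m\nu_{\alpha}$ times. By $w$-equivariance, the crossings of all the walls are shared equally among $m$ subintervals of length $2\pi$. Hence the first sum equals $\sum_{\alpha\in R}\nu_{\alpha}$. Each of the first three quantities is at least the next, so it remains to show that $\ell(\cC,w\cC)\ge\sum_{\alpha\in R}\nu_{\alpha}$ for every chamber $\cC$.

We use the Sturm--Hurwitz argument. Take $v\in\cC$ and consider the real, nowhere zero function $f(k)=\alpha(w^{k}v)$ on $\ZZ/m$. The root $\alpha$ vanishes on $\frt_{j}$ for $0\le j<m\nu_{\alpha}$, the case $j=0$ being our assumption on $w$. Since $f$ is real,
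\[
\sum_{k\in\ZZ/m}f(k)\zeta^{jk}=0\qquad\text{for }|j|<m\nu_{\alpha}.
\]
Suppose that $f$ changes sign exactly $2p$ times, between $k_{s}$ and $k_{s}+1$ for $1\le s\le2p$. The function
\[
g(k)=\prod_{s=1}^{2p}\sin\frac{\pi(k-k_{s}-1/2)}{m}
\]
is a linear combination of the $\zeta^{jk}$ with $|j|\le p$, and $fg$ has constant sign. So $\sum_{k}f(k)g(k)\ne0$, which forces $2p\ge2m\nu_{\alpha}$.

Now sum over $\alpha\in R$. For each $k$, exactly $2\ell(\cC,w\cC)$ roots change sign between $w^{k}v$ and $w^{k+1}v$. Thus $2m\,\ell(\cC,w\cC)\ge2m\sum_{\alpha}\nu_{\alpha}$.
\end{proof}

\section{First reductions}

We begin with the passage to a Levi subgroup; compare \cite[Lemma 3.2]{Y}.

\begin{lemma}\label{l:Levi}
It suffices to prove Theorem \ref{th:Phi} for elliptic classes.
\end{lemma}

\begin{proof}
The element $w$ is elliptic in the Levi subgroup $M=Z_{G}(\frt^{w})$. After conjugation, $\gamma$ lies in $L\frm$ and is shallow of type $[w]_{M}$ there. The elliptic case and (L2) give $\Phi([w])\in\RT(\gamma)$.

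Let $\cO\in\RT(\gamma)$, and let $P$ be a parabolic subgroup with Levi factor $M$. Since $LG=LP\cdot L^{+}G$, some $LP$-conjugate $\gamma'$ of $\gamma$ is integral and has $\gamma'(0)\in\cO$. The $\frm$-component $\gamma'_{\frm}$ of $\gamma'$ is integral and $LM$-conjugate to $\gamma$. So the orbit of $\gamma'_{\frm}(0)$ is at least $\Phi([w])$, by the elliptic case and (L2). Finally $\gamma'_{\frm}(0)\in\ov\cO$, because a central cocharacter of $M$ contracts $\gamma'(0)$ to it.
\end{proof}

Next we replace formal series by polynomials.

\begin{lemma}\label{l:poly}
Let $\gamma$ be shallow of type $[w]$.
\begin{enumerate}
\item Every $\cO\in\RT(\gamma)$ contains $\gamma'(0)$ for some $\gamma'\in\frg[t]$ that is shallow of type $[w]$.
\item There is a shallow $\Lambda'\in L^{++}\frt_{w}$, polynomial in $t^{1/m}$, such that the orbit of $\gamma'(0)$ belongs to $\RT(\gamma)$ whenever $\gamma'\in L^{+}\frg$ and $\chi(\gamma')=\chi(\Lambda')$.
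\end{enumerate}
\end{lemma}

\begin{proof}
(1) Truncate an integral conjugate of $\gamma$ and apply (A3).

(2) Write $\chi(\gamma)=\chi(\Lambda)$. Let $\Lambda'$ be a truncation with $\Lambda-\Lambda'\in t^{N}L^{+}\frt_{w}$, where $N>\val\Delta(\gamma)$. It has the same root valuations as $\Lambda$. Given $\gamma'$, identify its centralizer with $L\frt_{w}$ so that $\gamma'$ corresponds to $\Lambda'$.

Take the gradients at $\gamma'$ of $r$ basic invariants, with respect to a nondegenerate invariant form. They lie in $L^{+}\frg$ and form a $\CC\lr{t}$-basis of the centralizer. As elements of $L^{+}\frt_{w}$, they have determinant a nonzero multiple of $\prod_{\alpha>0}\alpha(\Lambda')$, whose valuation is less than $N$. By Cramer's rule, $\Lambda-\Lambda'$ is a combination of these gradients with coefficients in $t\CC\tl{t}$. The element of the centralizer corresponding to $\Lambda$ thus lies in $\gamma'+tL^{+}\frg$, and it is conjugate to $\gamma$.
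\end{proof}

\subsection{What remains of Theorem \ref{th:Phi}}
In \S\ref{s:forward} and \S\ref{s:converse}, $G$ is adjoint and $w$ is elliptic. By Lemma \ref{l:poly}(1), Proposition \ref{p:forward} shows that every element of $\RT(\gamma)$ is at least $\Phi([w])$. By Lemma \ref{l:poly}(2), Proposition \ref{p:converse} shows that some element of $\RT(\gamma)$ is at most $\Phi([w])$. Together with Lemma \ref{l:Levi}, these two propositions prove Theorem \ref{th:Phi}.

\section{From reduction types to Bruhat cells}\label{s:forward}

\begin{prop}\label{p:forward}
Let $\gamma\in\frg[t]$ be shallow of type $[w]$, and let $\cO$ be the orbit of $e=\gamma(0)$. Then $\cO\ge\Phi([w])$.
\end{prop}

\subsection{A moving frame}
Since $e$ is nilpotent, the regular singularity of \eqref{eq:ode} at $t=0$ has no resonances. The Frobenius method gives a solution $Y(z)=H(t)\exp(ze/\hbar)$ with $H$ holomorphic and $G$-valued. Thus
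\[
Y(z+2\pi)=Y(z)u,\qquad u=\exp(2\pi e/\hbar),
\]
and both $u$ and $u^{-1}$ lie in $\exp\cO$.

Write $\chi(\gamma)=\chi(\Lambda)$ with $\Lambda\in L^{++}\frt_{w}$; this series converges because $\gamma$ does. Fix $y$ and $\theta_{0}$ as in Proposition \ref{p:length}, and regard everything as a function of $\theta$. Choose $\theta_{0}<\theta_{1}<\dots<\theta_{n+1}=\theta_{0}+2\pi$ so that $\re\Lambda\in\cC_{j}$ on $(\theta_{j},\theta_{j+1})$. Let $B_{j}\supset T$ be the Borel subgroup for which $\cC_{j}$ is dominant, viewed as a point of the flag variety $\cB$.

Choose a smooth $g:[\theta_{0},\theta_{n+1}]\to G$ with $\gamma=\Ad(g)\Lambda$. Then $g(\theta_{n+1})=g(\theta_{0})\dot w^{-1}$ for a representative $\dot w$ of $w$. The function $\widetilde Y=g^{-1}Y$ satisfies
\begin{equation}\label{eq:frame}
\widetilde Y'=(\hbar^{-1}\Lambda-g^{-1}g')\,\widetilde Y,\qquad
\widetilde Y(\theta_{n+1})=\dot w\,\widetilde Y(\theta_{0})\,u,
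\end{equation}
where $\Lambda$, $g$ and $\dot w$ do not depend on $\hbar$. Let $P_{j}=\widetilde Y(\theta_{j+1})\widetilde Y(\theta_{j})^{-1}$.

\begin{lemma}\label{l:contract}
There is a closed ball $V_{j}\subset\cB$ around $B_{j}$ such that $P_{j}x\to B_{j}$ as $\hbar\to0$, uniformly for $x\in V_{j}$.
\end{lemma}

\begin{proof}
Embed $\cB$ in the projective space of an irreducible representation with regular highest weight. Choose a Hermitian norm for which the weight spaces are orthogonal. Write a vector as $v=v_{0}+v_{1}$, with $v_{0}$ in the highest weight line for $B_{j}$ and $v_{1}$ in the sum of the other weight spaces, and put $q=|v_{1}|/|v_{0}|$. Take $V_{j}$ inside $\{q\le1\}$.

Let $c(\theta)$ be the minimum of $\re\alpha(\Lambda(\theta))$ over the roots $\alpha$ of $B_{j}$. It is positive on $(\theta_{j},\theta_{j+1})$, and the highest weight exceeds every other weight by at least $c(\theta)$ on $\re\Lambda(\theta)$. Hence along the flow \eqref{eq:frame} we have, almost everywhere,
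\[
q'\le-\hbar^{-1}c\,q+C(1+q)^{2},
\]
where $C$ is a bound for $g^{-1}g'$. Suppose that $q(\theta_{j})\le1$. For as long as $q\le2$, Gronwall's inequality gives
\[
q(\theta)\le\exp\Bigl(-\frac1\hbar\int_{\theta_{j}}^{\theta}c\Bigr)+9C\int_{\theta_{j}}^{\theta}\exp\Bigl(-\frac1\hbar\int_{s}^{\theta}c\Bigr)ds .
\]
The second term tends to $0$ uniformly in $\theta$, because for each $\eta>0$ the integral $\int_{s}^{\theta}c$ has a positive lower bound on $\theta-s\ge\eta$. So for small $\hbar$ we have $q<2$ on the whole interval, and $q(\theta_{j+1})\to0$ uniformly.
\end{proof}

\subsection{Proof of Proposition \ref{p:forward}}
A point $x\in\cB$ near $B_{j}$ is uniquely of the form $a\cdot B_{j}$, with $a$ in the unipotent radical of the Borel subgroup containing $T$ and opposite to $B_{j}$. For $j<n$, put $\sigma_{j}(x)=a\cdot B_{j+1}$. The map $\sigma_{j}$ is continuous and sends $B_{j}$ to $B_{j+1}$, and the pair $(x,\sigma_{j}x)$ has the same relative position as $(B_{j},B_{j+1})$.

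We have $\dot w^{-1}\cdot B_{n}=B_{0}$. By Lemma \ref{l:contract}, for small $\hbar$ the composite
\[
\dot w^{-1}\circ P_{n}\circ\sigma_{n-1}\circ P_{n-1}\circ\dots\circ\sigma_{0}\circ P_{0}
\]
is a continuous map from $V_{0}$ to itself. By Brouwer's theorem it has a fixed point $x_{0}$. Put $x_{j+1}=\sigma_{j}(P_{j}x_{j})$ for $j<n$, and
\[
F_{j}=\widetilde Y(\theta_{j})^{-1}x_{j}=\widetilde Y(\theta_{j+1})^{-1}P_{j}x_{j}\qquad(0\le j\le n).
\]
Then $(F_{j},F_{j+1})$ is a translate of $(P_{j}x_{j},x_{j+1})$, so it has the relative position of $(B_{j},B_{j+1})$. By Proposition \ref{p:length} the lengths of these relative positions add up. Hence $(F_{0},F_{n})$ has the relative position of $(B_{0},\dot w\cdot B_{0})$.

On the other hand, $P_{n}x_{n}=\dot wx_{0}$, and so $F_{n}=u^{-1}F_{0}$ by \eqref{eq:frame}. Therefore a conjugate of $u^{-1}$ lies in $B_{0}wB_{0}$. By Proposition \ref{p:length}, $w$ has minimal length with respect to $B_{0}$, and (L1) gives $\cO\ge\Phi([w])$. \qed

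\section{From Bruhat cells to reduction types}\label{s:converse}

\begin{prop}\label{p:converse}
Let $\Lambda\in L^{++}\frt_{w}$ be shallow and polynomial in $t^{1/m}$, and let $\cO=\Phi([w])$. There is a $\gamma\in L^{+}\frg$ with $\chi(\gamma)=\chi(\Lambda)$ and $\gamma(0)\in\ov\cO$.
\end{prop}

In this section, \emph{bounded} means contained in a compact set independent of $\hbar$, and the constants $C$ are independent of $\hbar$. We embed $G$ in some $\mathrm{SL}_{N}$ and use the operator norm. A bound on the norm of an element of $G$ then also bounds its inverse.

\subsection{A function with a bounded jump}
Let $Q(z)$ be the antiderivative of $\Lambda(z)$ with no constant term. It is again a shallow element of $L^{++}\frt_{w}$. By \eqref{eq:root} for $Q$, there is a half-strip $|\theta-\theta_{0}|\le\epsilon$, $y\ge y_{0}$, with $0<\epsilon<1$, on which $\re Q$ stays in a single chamber. Translating $z$ only rescales $t$, so we may assume $\theta_{0}=y_{0}=0$.

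Let $B=TU$ be the Borel subgroup whose roots are negative on this chamber. By Proposition \ref{p:length} for $Q$, the element $w$ has minimal length with respect to $B$. So $\exp\cO$ meets $BwB$, and also $Bw^{-1}B$ since it is stable under inversion. After conjugating by an element of $B$, we obtain $e\in\cO$, $n\in U$ and a representative $\dot w$ of $w$ such that
\[
\exp(2\pi e)=n\dot w^{-1}.
\]
Put
\[
E(z)=\exp(Q(z)/\hbar)\in T,\qquad P(z)=\exp(ze)\,E(z)^{-1}.
\]
Since $E(z+2\pi)=\dot wE(z)\dot w^{-1}$, we have
\begin{equation}\label{eq:jump}
P(z+2\pi)=P(z)J(z),\qquad J(z)=E(z)\,n\,E(z)^{-1}\dot w^{-1}.
\end{equation}
\emph{The jump $J$ is bounded on the half-strip $|\theta|\le\epsilon$, $y\ge0$.} Indeed, conjugation by $E$ multiplies the $\alpha$-component of $\log n$ by $\exp(\alpha(Q)/\hbar)$, which has modulus at most $1$ there.

Since $G$ is connected, we can choose a bounded smooth path $b:[0,2\pi]\to G$ with $b(\theta)=1$ near $0$ and $b(\theta)=J(\theta-2\pi)^{-1}$ near $2\pi$. By \eqref{eq:jump}, $Pb$ is a smooth loop. Factor it as $H^{-1}k$ by (A4), and set
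\[
K(z)=H(t)P(z)\qquad(y\ge0).
\]
This function is continuous, is holomorphic for $y>0$, and satisfies $K(z+2\pi)=K(z)J(z)$. On $[0,2\pi]$ it equals $kb^{-1}$. Hence it is bounded on the real interval $[-\epsilon,2\pi+\epsilon]$.

\begin{lemma}\label{l:max}
For small $\hbar$ there is a number $a\ge1$, of order $\log(1/\hbar)$, such that $K$ is bounded on the region $-\epsilon\le\theta\le2\pi+\epsilon$, $0\le y\le2/a$.
\end{lemma}

\begin{proof}
We argue as in the Phragm\'en--Lindel\"of theorem. Let $C_{0}$ bound $\|J^{\pm1}\|$ on the half-strip, and fix $\beta>0$ with $C_{0}\exp(-4\pi\epsilon\beta)<1$. Put
\[
y_{1}=1+m\log(1/\hbar),\qquad a=(2\beta+1)y_{1}.
\]
On the rectangle $-\epsilon\le\theta\le2\pi+\epsilon$, $0\le y\le y_{1}$, consider
\[
f(z)=\bigl\|K(z)\exp\bigl(iaz-\beta(z-\pi)^{2}\bigr)\bigr\|
=\|K(z)\|\exp\bigl(\beta y^{2}-ay-\beta(\theta-\pi)^{2}\bigr).
\]
This is the norm of a holomorphic matrix, so its maximum is attained on the boundary.

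The maximum is not attained on a vertical side. For $z$ on the left side,
\[
f(z)\le C_{0}\exp(-4\pi\epsilon\beta)\,f(z+2\pi)<f(z+2\pi).
\]
In the same way $f(z)<f(z-2\pi)$ on the right side.

Nor is it attained on the top. For $y\ge y_{1}-1$ we have $Q=O(\exp(-y/m))=O(\hbar)$, so $E$ is bounded there. Also $\exp(\pm ze)$ is a polynomial in $z$ of degree less than $N$. So for $y_{1}-1\le y\le y_{1}$ the norms of $K$ and $H$ agree up to a factor $Cy_{1}^{N}$. Since $H$ is holomorphic on the disc, the maximum of $\|H\|$ on $y=y_{1}$ is at most its maximum on $y=y_{1}-1$. Therefore
\[
\frac{\max_{y=y_{1}}f}{\max_{y=y_{1}-1}f}\le Cy_{1}^{2N}\exp(2\beta y_{1}-a)=Cy_{1}^{2N}\exp(-y_{1}),
\]
which is less than $1$ for small $\hbar$.

Thus the maximum is attained on the bottom, where $f$ is bounded. It follows that $\|K(z)\|\le C\exp(ay)$ throughout the rectangle.
\end{proof}

\subsection{Proof of Proposition \ref{p:converse}}
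Let $Y=H(t)\exp(ze)=KE$, and put $\gamma_{\hbar}=\hbar\,Y'Y^{-1}$, where the prime denotes $d/dz$. The two expressions for $Y$ give
\[
\gamma_{\hbar}=\hbar\Bigl(it\frac{dH}{dt}H^{-1}+\Ad(H)e\Bigr)=\Ad(K)\Lambda+\hbar\,K'K^{-1}.
\]
The first shows that $\gamma_{\hbar}$ is a holomorphic function of $t$ on the unit disc, and that $\gamma_{\hbar}(0)\in\cO$.

We use the second on the segment $y=1/a$, $0\le\theta\le2\pi$. There $K$ is bounded by Lemma \ref{l:max}, and $K'=O(a)$ by Cauchy's estimate. So on the circle $|t|=\exp(-1/a)$, the function $\gamma_{\hbar}$ is bounded and
\[
\chi(\gamma_{\hbar})-\chi(\Lambda)=O(\hbar a)=O\bigl(\hbar\log(1/\hbar)\bigr).
\]
By the maximum principle, both statements also hold inside the circle. By Montel's theorem, along some sequence $\hbar\to0$ the $\gamma_{\hbar}$ converge near $t=0$ to a holomorphic $\gamma$. It satisfies $\chi(\gamma)=\chi(\Lambda)$ and $\gamma(0)\in\ov\cO$. \qed

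\medskip
This completes the proof of Theorem \ref{th:Phi}. From now on $G$ is again reductive and $[w]$ is arbitrary.

\section{The Kazhdan--Lusztig map}\label{s:KL}

The next fact is deduced from \cite{FKV} in the proof of \cite[Theorem 6.1]{Y}. We give a direct argument.

\begin{lemma}\label{l:generic}
The generic lifts of a nilpotent element $e$ are shallow.
\end{lemma}

\begin{proof}
Let $D$ be the least valuation of $\Delta$ on $e+tL^{+}\frg$. The generic lifts have $\val\Delta=D$ and a common type $[w]$, so it is enough to show that one of them is shallow. Take a polynomial one, $\gamma$. Write $\chi(\gamma)=\chi(\Lambda)$, and identify the centralizer of $\gamma$ with $L\frt_{w}$. Let $\pr:L\frg\to L\frt_{w}$ be the orthogonal projection for a nondegenerate invariant form on $\frg$.

Fix $x\in\frg$. By the minimality of $D$, the function $\Delta(\gamma+stx)$ is $t^{D}$ times a unit near $(s,t)=(0,0)$. The covering $\frt\to\frc$ is unramified away from $\Delta=0$. Hence $\Lambda$ extends to a function $\Lambda_{s}$ with $\chi(\Lambda_{s})=\chi(\gamma+stx)$, holomorphic in $(s,t^{1/m})$ for $t\ne0$. Being bounded, it is also holomorphic along $t=0$. Each $\alpha(\Lambda_{s})$ divides $t^{D}$, so it is a power of $t^{1/m}$ times a unit. The derivative $\dot\Lambda$ at $s=0$ therefore satisfies
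\[
\val\alpha(\dot\Lambda)\ge\val\alpha(\Lambda).
\]
The kernel of $d\chi$ at $\gamma$ is $[\gamma,L\frg]=\ker\pr$, so $\dot\Lambda=t\pr(x)$. By linearity, $\val\alpha\ge\val\alpha(\Lambda)$ on the whole $\CC\tl{t}$-lattice $t\pr(L^{+}\frg)$.

Since $L^{+}\frg$ is self-dual, the lattice dual to $\pr(L^{+}\frg)$ is $L\frt_{w}\cap L^{+}\frg$. This lies in $L^{+}\frt_{w}$, as its elements have integral eigenvalues. The pairing of $L^{+}\frt_{w}$ with $t^{-1}L^{++}\frt_{w}$ takes values in $\CC\lr{t}$ of valuation greater than $-1$, hence in $\CC\tl{t}$. By duality,
\[
L^{++}\frt_{w}\subset t\pr(L^{+}\frg).
\]
Thus $\nu_{\alpha}\ge\val\alpha(\Lambda)$ for every $\alpha$, and $\gamma$ is shallow.
\end{proof}

We can now recognize $\KL(\cO)$ numerically, as in \cite[Proposition 6.4]{Y}.

\begin{prop}\label{p:KL}
The class $\KL(\cO)$ belongs to $\Phi^{-1}(\cO)$. Every $[w]\in\Phi^{-1}(\cO)$ satisfies $\delta_{[w]}\ge d_{\cO}$, with equality if and only if $[w]=\KL(\cO)$.
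\end{prop}

\begin{proof}
Theorem \ref{th:Phi} and (A1) give $\delta_{[w]}\ge d_{\Phi([w])}$ for every $[w]$. Let $[v]=\KL(\cO)$ and $e\in\cO$. By Lemma \ref{l:generic}, a generic lift of $e$ is shallow of type $[v]$. So $\Phi([v])\le\cO$ by Theorem \ref{th:Phi}, and $\delta_{[v]}=d_{\cO}$ by (A1) and (A2). Then $d_{\Phi([v])}\le d_{\cO}$, which forces $\Phi([v])=\cO$.

Suppose that $\Phi([w])=\cO$ and $\delta_{[w]}=d_{\cO}$, and take $N$ large in (A3). By Theorem \ref{th:Phi}, $X_{[w]}$ lies in the image of $e+tL^{+}\frg$ in $\frc(\CC[t]/t^{N})$. That image lies in $\ov{X_{[v]}}$, because the generic lifts are dense. The irreducible locally closed sets $X_{[w]}$ and $X_{[v]}$ have the same dimension, so they meet. Hence $[w]=[v]$.
\end{proof}

\section{Comparison with Lusztig's section}\label{s:Psi}

\subsection{Basic Levi subgroups}\label{ss:basic}
Fix $e\in\cO$. In this section, every Levi subgroup is assumed to have $e$ in its Lie algebra. For such a subgroup $L$, we write $\Psi_{L}(e)$ and $\KL_{L}(e)$ for the values of its maps on the $L$-orbit of $e$, and we put $z(L)=\dim Z(L)$.

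Call $M$ \emph{basic} if $\Psi_{M}(e)$ is elliptic, and in that case denote this class by $[w_{M}]$. By (L4), $M$ is basic as soon as some elliptic class maps to the $M$-orbit of $e$, and that class is then $[w_{M}]$. We have $\dim\frt^{w_{M}}=z(M)$.

A class in the Weyl group of $L$ amounts to an $L$-conjugacy class of pairs consisting of a Levi subgroup $Z_{L}(\frt^{w})$ and an elliptic class in its Weyl group. So by (L2), the map $M\mapsto[w_{M}]_{L}$ induces a bijection
\begin{equation}\label{eq:bij}
\{\text{basic }M\subset L\}/Z_{L}(e)\ \longrightarrow\ \Phi_{L}^{-1}(L\cdot e).
\end{equation}

For $M\subset L$ with $M$ basic, define the \emph{defect}
\[
\varepsilon(M,L)=\delta_{[w_{M}]_{L}}-d_{L\cdot e},
\]
where both terms are computed in $L$. We say that $M'$ \emph{covers} $M$ if $M\subset M'$ and $z(M')=z(M)-1$.

\begin{lemma}\label{l:defect}
Let $M\subset L$, with $M$ basic.
\begin{enumerate}
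\item $\varepsilon(M,L)\ge0$, with equality if and only if $[w_{M}]_{L}=\KL_{L}(e)$.
\item $\varepsilon(M,M)=0$. If $L$ is basic and $L\ne M$, then $\varepsilon(M,L)>0$.
\item $\varepsilon(M,L)=\sum_{M'}\varepsilon(M,M')$, where $M'$ runs over the covers of $M$ contained in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Proposition \ref{p:KL} for $L$. For the rest, we may assume that $T\subset M$. By \eqref{eq:delta},
\[
2\varepsilon(M,L)=\sum_{\alpha\in R_{L}}\nu_{\alpha}+z(M)-\dim\frl^{e},
\]
where $R_{L}$ is the root system of $L$ and $\nu_{\alpha}$ depends only on $w_{M}$ and $\alpha$. For $L=M$ this vanishes, by Proposition \ref{p:length} and (L3). If $L$ is basic, it follows that $\KL_{L}(e)=[w_{L}]$. This differs from $[w_{M}]_{L}$ when $M\ne L$, which proves (2).

Subtracting the case $L=M$ gives
\[
2\varepsilon(M,L)=\sum_{\alpha\in R_{L}\setminus R_{M}}\nu_{\alpha}-\dim(\frl/\frm)^{e}.
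\]
Group the roots in $R_{L}\setminus R_{M}$ according to the line spanned by their restriction to the center of $\frm$. These lines correspond to the covers $M'\subset L$. So $R_{L}\setminus R_{M}$ is the disjoint union of the sets $R_{M'}\setminus R_{M}$, and $\frl/\frm=\bigoplus\frm'/\frm$ as $M$-modules. This proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{th:Psi}}
By Proposition \ref{p:KL} and Theorem \ref{th:Phi}, $\KL$ is a section of $\Phi=\RT_{\min}$. We prove $\KL(\cO)=\Psi(\cO)$ by induction on $\dim G$. If $G$ is basic, this follows from parts (1) and (2) of Lemma \ref{l:defect}. Assume that $G$ is not basic.

Under \eqref{eq:bij}, both $\Psi(\cO)$ and $\KL(\cO)$ correspond to basic subgroups that are maximal under inclusion. For $\Psi(\cO)$ this holds because $z(M)$ is minimal. For $\KL(\cO)$ we have $\varepsilon(M,G)=0$. Parts (1) and (3) of Lemma \ref{l:defect} then give $\varepsilon(M,L)=0$ for every $L\supset M$, and part (2) shows that no $L\supsetneq M$ is basic. It is therefore enough to prove that \emph{all maximal basic subgroups are conjugate under $Z_{G}(e)$}. We do this in the manner of Newman's diamond lemma \cite{N}. Below, conjugacy means conjugacy under $Z_{G}(e)$.

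\medskip
\emph{Step 1. If $M\subsetneq L$ are both basic, then $M$ has a basic cover inside $L$.}

By Lemma \ref{l:defect}, some cover $M'\subset L$ has $\varepsilon(M,M')>0$. Since $L\ne G$, the induction hypothesis applies to $M'$ and gives
\[
[w_{M}]_{M'}\ne\KL_{M'}(e)=\Psi_{M'}(e).
\]
By (L4), the fixed space of $\Psi_{M'}(e)$ has dimension less than $z(M)=z(M')+1$. So $\Psi_{M'}(e)$ is elliptic.

\medskip
\emph{Step 2. The maximal basic subgroups containing a given basic $M$ are conjugate.}

We use descending induction on $\dim M$, the case of maximal $M$ being trivial. Let $L_{1},L_{2}\supsetneq M$ be maximal basic subgroups, and choose basic covers $M_{i}\subset L_{i}$ of $M$ by Step 1. The assertion is known for $M_{1}$ and $M_{2}$, so we may assume $M_{1}\ne M_{2}$. Let $L$ be the smallest Levi subgroup containing both. It covers each of them.

If $L$ is basic, then a maximal basic subgroup containing $L$ is conjugate to both $L_{1}$ and $L_{2}$.

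If $L$ is not basic, then $[w_{M_{1}}]_{L}$ and $[w_{M_{2}}]_{L}$ both minimize $\dim\frt^{w}$ on $\Phi_{L}^{-1}(L\cdot e)$, the minimum being $z(L)+1$. They are equal by (L4). By \eqref{eq:bij}, $M_{2}=gM_{1}g^{-1}$ for some $g\in Z_{L}(e)$. Then $gL_{1}g^{-1}$ and $L_{2}$ are maximal basic subgroups containing $M_{2}$, so they are conjugate.

\medskip
\emph{Step 3. There is a basic $M_{0}$ such that every Levi subgroup contains a conjugate of $M_{0}$.}

Let $S$ be a maximal torus of $Z_{G}(e)$, and put $M_{0}=Z_{G}(S)$. The connected center of any Levi subgroup $L$ centralizes $e$, so it is conjugate into $S$. Hence $L$ contains a conjugate of $M_{0}$. In particular $M_{0}$ is minimal. It contains a basic subgroup, by \eqref{eq:bij} and the surjectivity of $\Phi_{M_{0}}$, so it is itself basic.

\medskip
Step 2 applied to $M_{0}$ now shows that all maximal basic subgroups are conjugate. \qed

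\section{Comments}

\subsection{The role of Lusztig's theorems}
The statements (L1)--(L4) are proved in \cite{L1,L2} type by type, partly by computer. Some such input is needed even to state the result, since (L1) and (L4) define $\Phi$ and $\Psi$, and all four are used in \cite{Y}. The argument above adds no further case distinction and never consults the tables behind them.

\subsection{Elements that are not shallow}
In the proof of Proposition \ref{p:forward}, shallowness and ellipticity serve only to make the sequence of chambers a minimal gallery for an element of minimal length. For an arbitrary $\gamma$ one is led instead to a product of several Bruhat cells, to which (L1) does not apply. We therefore make no claim about \cite[Conjecture 1.15]{Y}, which predicts a single minimal reduction type for every $\gamma$. Nor do we reprove the finer results of \cite{Y} on skeleta and on the action of the centralizer.

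\end{document}
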